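\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the information contained in the discriminant knot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discriminant knot group of an isolated hypersurface singularity is the
local fundamental group of the complement of its discriminant. We prove that
this group, together with its class of meridians, always determines the
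integral Seifert form. In four or more variables it therefore determines the
embedded topological type. It is a strictly finer invariant: we exhibit
topologically equivalent singularities which it distinguishes. We also show
that for complete intersections the group need not be constant in a
$\mu$-constant family.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\CC^n,0)\to(\CC,0)$ have an isolated singularity, and let $\pi(f)$ be
the local fundamental group of the discriminant complement in its
semi-universal unfolding. This \emph{discriminant knot group} is prominent in
the problem list which Brieskorn presented at Carg\`ese \cite{Br}. As L\"onne
recounts in \cite{L2}, it was expected to carry about the same information as
the Milnor lattice with its monodromy.

For simple singularities this is so, since $\pi(f)$ is the Artin group of the
same type. L\"onne found a presentation for Brieskorn--Pham polynomials
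\cite{L1}, and he proved that for plane curves of multiplicity at most three
the group is constant along the $\mu$-constant stratum \cite{L2}, see also
\cite{BL}. These results lead from the singularity to the group. We know of no
general result in the opposite direction.

In this article we compare the group with the classical invariants in both
directions. As is usual in knot theory, we keep track of the \emph{meridians},
the positive simple loops around smooth points of the discriminant. They form
one conjugacy class. A homomorphism is called \emph{meridional} if it takes
meridians to meridians, as do all homomorphisms induced by deformations.

\begin{thm}\label{torelli}
Let $f,g$ be isolated hypersurface singularities in $n$ variables and let
$\phi:\pi(f)\to\pi(g)$ be a meridional surjection. Then $\mu(f)\geq\mu(g)$.
If equality holds, in particular if $\phi$ is an isomorphism, then the
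integral Seifert forms of $f$ and $g$ are isomorphic, and there is an isometry
of Milnor lattices which intertwines the monodromy representations via $\phi$.
\end{thm}

Wirthm\"uller \cite{Wi} recovered the analytic type of a singularity from the
analytic type of its discriminant. We obtain a topological counterpart.

\begin{cor}\label{top}
Suppose that $n\geq4$, or that $f,g$ define irreducible plane curves. If
$\pi(f)$ and $\pi(g)$ are meridionally isomorphic, or if the two discriminants
are homeomorphic as embedded germs, then $f$ and $g$ have the same embedded
topological type.
\end{cor}

The converse is false. For odd positive $r,s$ put
\[
f_{r,s}=\big((y^2-x^3)^2-4yx^{(s+9)/2}-x^{s+6}\big)
        \big((x^2-y^5)^2-4xy^{(r+15)/2}-y^{r+10}\big).
\]
Du Bois and Michel \cite{DM} showed that $f_{r,s}$ and $f_{s-8,r+8}$ have
isomorphic integral Seifert forms for $s\geq11$. After the addition of two
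squares they become topologically equivalent \cite{Du}, while their
discriminants do not change.

\begin{thm}\label{finer}
There is no meridional surjection $\pi(f_{1,11})\to\pi(f_{3,9})$. Hence
$f_{1,11}+z^2+w^2$ and $f_{3,9}+z^2+w^2$ have the same embedded topological
type, but their discriminant knot groups are not meridionally isomorphic.
\end{thm}

Both theorems rest on Proposition \ref{hartogs}. It says that a property of
pairs of vanishing cycles which is compatible with the Picard--Lefschetz
formula need only be checked where two critical values collide. The reason is
that the shortest pair violating the property gives rise to a plurisubharmonic
function, and such a function cannot tend to $+\infty$ in codimension two.

The description of vanishing cycles by straight segments and their
wall-crossing is that of Cecotti and Vafa \cite{CV}, and the idea of shortening
a segment is suggested by the attractor flows of \cite{De}. For Theorem
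\ref{torelli} we apply the proposition to Givental's twisted monodromy
\cite{Gi}. Related rigidity statements for reflection representations come
from microlocal analysis \cite{Ph}, see also \cite{NS}. For Theorem
\ref{finer} we replace reflections by spherical twists \cite{ST}. The
obstruction is a form of the lower Serre dimension \cite{EL}, and the way we
extract it is modelled on Happel's theorem on trivial extensions \cite{Ha}.

Finally we turn to the question of Brieskorn studied in \cite{L2}, whether the
group is constant along the $\mu$-constant stratum. Its extension to complete
intersections has a negative answer.

\begin{thm}\label{icis}
In every positive dimension there is a $\mu$-constant family $X_s$ of weighted
homogeneous isolated complete intersection singularities such that the natural
map $\pi(X_s)\to\pi(X_0)$ is not injective for small $s\neq0$.
\end{thm}

We do not settle that question for hypersurfaces. By Theorem \ref{finer} a
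positive answer cannot be deduced from topological equivalence alone. Nor do we
know whether the meridians can be dispensed with in our results.

\section{Review of braid monodromy and twisted reflections}\label{review}

We recall some standard facts, see \cite{AGV,Ga,L2}. Write the semi-universal
unfolding as $f_v-u$, where $v$ lies in a small ball $T\subset\CC^{\mu-1}$. The
critical space $Z=\{(x,v)\mid df_v(x)=0\}$ is smooth, contractible and finite of
degree $\mu$ over $T$. The bifurcation set $\cB\subset T$ consists of the $v$
with fewer than $\mu$ critical values, and $Z^\circ$ denotes the part of $Z$
over $T-\cB$.

Outside an analytic set of codimension two in $T$, a point of $\cB$ is either a
\emph{node point}, where two Morse points share a critical value, or a
\emph{cusp point}, where there is an $A_2$ singularity, and no further
coincidence occurs. Near such a point exactly two critical values are close to
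each other. We call the segment between them the \emph{short arc}.

For $v\notin\cB$ let $F_v$ be the fundamental group of the complement of the
critical values, based at a distant point. It maps onto $\pi(f)$, and we use
the same letter for an element and its image. Loops are composed so that
monodromy is a homomorphism. A geometric basis $x_1,\dots,x_\mu$ consists of
simple loops whose product $c=x_1\cdots x_\mu$ encircles all critical values.
Any two such bases are related by Hurwitz moves
\[
\sigma_i:(x_i,x_{i+1})\longmapsto(x_ix_{i+1}x_i^{-1},x_i)
\]
and their inverses. If $x_1,x_2$ belong to the ends of a short arc, then
transport around $\cB$ acts by $\sigma_1^2$ at a node point and by $\sigma_1^3$
at a cusp point. By the theorem of Zariski and van Kampen the resulting
relations $x_1x_2=x_2x_1$ and $x_1x_2x_1=x_2x_1x_2$ present $\pi(f)$.

Let $R=\ZZ[q^{\pm1}]$ with $\bar q=q^{-1}$. A \emph{hermitian module} is a free
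$R$-module of finite rank with a sesquilinear form, linear in the second
variable, such that $\la b,a\ra=q\overline{\la a,b\ra}$. If $\la a,a\ra=1+q$,
then
\[
r_a(y)=y-\la a,y\ra a
\]
is an invertible isometry with $r_a(a)=-qa$. For two such vectors and
$m=\la a,b\ra$ one computes
\[
r_ar_b-r_br_a=m\la b,\cdot\ra a-q\bar m\la a,\cdot\ra b,\qquad
r_ar_br_a-r_br_ar_b=q(1-m\bar m)(r_b-r_a).
\]
So for linearly independent $a,b$ the reflections commute if and only if $m=0$,
and they satisfy the braid relation if and only if $m\bar m=1$. The Hurwitz move
$\sigma(a,b)=(b-ma,a)$ replaces $m$ by $-\bar m$, and we get
\begin{equation}\label{walls}
\begin{aligned}
m=0:&\quad \sigma^2(a,b)=(a,b),\\
m\bar m=1:&\quad \sigma^3(a,b)=(-ma,\bar mb),\qquad\sigma^6(a,b)=(-a,-b).
\end{aligned}
\end{equation}

Add squares to $f$ to make the intersection form symmetric, and choose its sign
so that vanishing cycles have square $2$. In a distinguished basis its matrix
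is $L+L^t$ with $L$ upper unitriangular. Up to a sign and a transposition, which
depend only on $n$ and on conventions, $L$ is the Seifert matrix. Let $H_f$ be
the hermitian module with basis $e_1,\dots,e_\mu$ and Gram matrix $L+qL^t$.

\begin{lemma}[cf.\ \cite{Gi}]\label{givental}
The assignment $x_i\mapsto r_{e_i}$ defines an action of $\pi(f)$ on $H_f$. For
$q=\pm1$ it specialises to the monodromy representations in the two parities of
the dimension.
\end{lemma}

\begin{proof}
The second claim is the Picard--Lefschetz formula. A Hurwitz move on the $e_i$
does not involve $q$ and is the usual change of distinguished basis. So in every
geometric basis the Gram matrix has the form $L+qL^t$ with the corresponding
$L$. At node and cusp points $L_{12}$ is $0$ and $\pm1$ respectively, and the
van Kampen relations follow.
\end{proof}

\section{Propagation from the bifurcation set}

For $v\notin\cB$ an \emph{arc} is a simple polygonal path which joins two
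distinct critical values and avoids all others. It is \emph{monotone} if some
real linear function on $\CC$ is injective on it. If two arcs $\alpha,\alpha'$
meet only in one common end point, their union can be pushed off this point to
either side. This gives two arcs $\alpha^+,\alpha^-$.

\begin{prop}\label{hartogs}
Suppose that the arcs are divided into good and bad ones, such that
\begin{enumerate}
\item goodness is preserved by isotopies, including those in which $v$ moves in
$T-\cB$,
\item the short arcs near node points and cusp points are good,
\item if $\alpha,\alpha'$ are good, then $\alpha^+$ is good if and only if
$\alpha^-$ is good.
\end{enumerate}
Then every monotone arc is good.
\end{prop}

\begin{proof}
Let $\lambda(v)\in(0,\infty]$ be the infimum of the lengths of bad monotone
arcs. Given a monotone arc, we may choose the linear function so that it
separates the critical values. Pulling the arc taut then gives a monotone
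polygon with vertices at critical values, and there are finitely many such
polygons. So if $\lambda(v)$ is finite, it is the length of such a polygon
$\Pi$, and a bad arc is obtained from $\Pi$ by small detours around the
critical values in its interior.

Cut this arc at one of these critical values. Both parts are monotone and
shorter than $\lambda(v)$, hence good. By (3) we may move the detour to the
other side and still have a bad arc. Repeating this, we see that \emph{every}
choice of detours gives a bad arc. If $\Pi$ had a corner, the arc passing inside
the corner could be shortened below $\lambda(v)$. Hence $\Pi$ is a segment
$[u_i(v),u_j(v)]$, where $u_1,\dots,u_\mu$ are the local holomorphic branches of
the critical values.

For $v'$ near $v$ the segment $[u_i(v'),u_j(v')]$, with detours if necessary,
is isotopic to one of the bad arcs just found. Therefore
\begin{equation}\label{minorant}
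-\log\lambda(v')\ \geq\ -\log|u_i(v')-u_j(v')|,\qquad
\text{with equality for } v'=v.
\end{equation}
Conversely let $v_k\to v$ in $T-\cB$ with all $\lambda(v_k)$ finite. Pass to a
subsequence on which the shortest bad segments join the same two branches. They
are isotopic to the limit segment with detours, so
$\lambda(v)\leq\liminf\lambda(v_k)$.

Thus the set where $\lambda$ is finite is open and closed in the connected space
$T-\cB$. Suppose that it is not empty. Then $-\log\lambda$ is continuous on
$T-\cB$. It is plurisubharmonic, because the right hand side of
\eqref{minorant} is pluriharmonic. By (2) it is bounded above near node points
and cusp points, so it extends plurisubharmonically across them. What remains of
$\cB$ has codimension at least two, and across such a set every
plurisubharmonic function extends \cite{GR}. So $-\log\lambda$ is bounded above
near $v=0$. This is absurd, since all critical values tend to $0$ with $v$.
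\end{proof}

To apply this we have to attach vectors, or later objects of a category, to the
loops in $F_v$. A meridian determines them only up to a scalar or a shift, and
we need to control this ambiguity.

A \emph{label system} is a set $Y$ with commuting actions of $\pi(f)$ and of an
abelian group $A$, together with a free $A$-orbit $Y_t$ for each meridian $t$,
such that $\gamma Y_t=Y_{\gamma t\gamma^{-1}}$. All meridians $t$ then act on
their $Y_t$ by the same element of $A$. A \emph{labelling} of a critical value
$u$ of $f_v$ assigns a label $y(x)\in Y_x$ to each conjugate $x\in F_v$ of a
simple loop around $u$, in such a way that
\[
y(wxw^{-1})=w\,y(x)\qquad\text{whenever $w$ has winding number $0$ about $u$.}
\]
The centraliser of $x$ in $F_v$ is generated by $x$. So one label may be chosen
freely, and it determines the rest. Hence the labellings form a flat principal
$A$-bundle $\Lambda$ over $Z^\circ$. Hurwitz moves act on labels by
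$(y_1,y_2)\mapsto(x_1y_2,y_1)$.

\begin{lemma}\label{hessian}
Suppose that $\sigma^2$ fixes the pair of labels of the short arc at each node
point, and that $\sigma^6$ multiplies both labels by a fixed $\epsilon\in A$ at
each cusp point. Then the monodromy of $\Lambda$ along a loop in $Z^\circ$ is
$\epsilon^{\pm k}$, where $k$ is the winding number of the Hessian determinant
and the sign is fixed by conventions.
\end{lemma}

\begin{proof}
As $Z$ is a simply connected manifold, $H_1(Z^\circ)$ is generated by small
loops around the components of $Z-Z^\circ$. The Hessian vanishes to first order
along the ramification divisor of $Z\to T$. A loop around this divisor runs
twice around a cusp point, so its monodromy is $\epsilon^{\pm1}$. Around the
other components both the monodromy and the winding number are trivial.
\end{proof}

Choose labellings of all critical values of $f_v$. Given an arc, take a thin
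disc around it and join the disc to the base point from outside. A geometric
basis $x,x'$ of the disc gives the \emph{pair of labels} $(y(x),y(x'))$ of the
arc. A loop outside the disc has the same winding number about both ends of the
arc. So the pair is well defined up to Hurwitz moves and the diagonal actions of
$\pi(f)$ and $A$. We will use two instances.

First, in condition (3) a disc around $\alpha\cup\alpha'$ has a geometric basis
with labels $y_1,y_2,y_3$ such that the pairs of
$\alpha,\alpha',\alpha^\pm,\alpha^\mp$ are
\begin{equation}\label{four}
(y_1,y_2),\qquad(y_2,y_3),\qquad(y_1,y_3),\qquad(y_1,x_2y_3).
\end{equation}
Second, call a geometric basis \emph{parallel} if it is given by parallel rays
from the critical values. For $i<j$ the pair $(y(x_i),y(x_j))$ then belongs to a
monotone arc, namely the one which crosses all intermediate rays.

\section{The Seifert form}

\begin{prop}\label{rigid}
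Let $\pi(f)$ act on a hermitian module $H$, such that some geometric basis acts
by reflections $r_{a_1},\dots,r_{a_\mu}$ in a basis $a_1,\dots,a_\mu$ of $H$.
Then there is an equivariant isometry $H_f\cong H$.
\end{prop}

\begin{proof}
By Hurwitz moves the hypothesis holds for every geometric basis. Each meridian
$t$ acts as $r_a$ for a member $a$ of some basis, and $Ra$ is the saturation of
the image of $1-t$. So $Y_t=R^\times a$ defines a label system with
$A=R^\times=\{\pm q^k\}$. The labels of a short arc are linearly independent.
By the van Kampen relations their product $m$ satisfies $m=0$ at node points and
$m\bar m=1$ at cusp points. By \eqref{walls}, Lemma \ref{hessian} applies with
$\epsilon=-1$.

All this holds for $H_f$ too. So the two bundles of labellings have the same
monodromy, and we fix an isomorphism between them. Call an arc good if, for
corresponding labellings, the product of its two labels is the same in $H$ and
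in $H_f$. This does not depend on any choice, since a Hurwitz move replaces $m$
by $-\bar m$ on both sides. Condition (1) of Proposition \ref{hartogs} is clear.

At a node point both products vanish. Transport once around a cusp point
exchanges two sheets of $Z^\circ$, and by \eqref{walls} it carries the labelling
on one sheet to $-m$ times that on the other. Our isomorphism commutes with
transport, so $m$ is the same for $H$ and $H_f$. This proves (2). Condition (3)
follows from \eqref{four} and
\[
\la y_1,r_{y_2}y_3\ra=\la y_1,y_3\ra-\la y_1,y_2\ra\la y_2,y_3\ra .
\]
Hence the labels of a parallel basis have the same Gram matrix in $H$ and in
$H_f$. The resulting isometry intertwines the reflections in these labels, so it
is equivariant.
\end{proof}

The next lemma is an instance of the trace construction of Trotter \cite{Tr}.

\begin{lemma}\label{trace}
The hermitian module $H_f$ determines $L$ up to integral congruence.
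\end{lemma}

\begin{proof}
Put $C=L+qL^t$ and $N=R^\mu/CR^\mu$. As $L$ is unimodular, $\ZZ^\mu\to N$ is
bijective. For a rational function $h$ let $\tau(h)$ be the constant term of its
Laurent series at $0$ minus the constant term of its Laurent series at $\infty$.
Since $\tau$ vanishes on $R$ and $\bar C^t=q^{-1}C$, the formula
$\tau(\bar a^tC^{-1}b)$ defines a pairing on $N$. A change of basis replaces $C$
by $\bar G^tCG$, and multiplication by $\bar G^t$ identifies the two pairings.
On $\ZZ^\mu$ the pairing has the matrix $L^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Let $\pi(f)$ act on $H_g$ through $\phi$. A geometric basis acts by reflections
in vectors $a_1,\dots,a_{\mu(f)}$ from the orbit of $e_1$. Their span is
invariant under these reflections and their inverses, hence under $\pi(g)$. All
meridians are conjugate, so the span contains every $e_j$. Thus
$\mu(f)\geq\mu(g)$, and for an isomorphism equality follows by symmetry. In the
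case of equality the $a_i$ form a basis. We conclude by Proposition \ref{rigid}
and Lemmas \ref{givental} and \ref{trace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
A homeomorphism of embedded discriminants takes some smooth point to a smooth
point. So it takes meridians to meridians or to their inverses. In the second
case we replace $g$ by the germ with complex conjugate coefficients. Now Theorem
\ref{torelli} applies. For $n\geq4$ the Seifert form determines the embedded
topological type \cite{Du}. For a plane branch the characteristic polynomial of
the monodromy already does, by the classical theorem of Burau and Zariski.
\end{proof}

\section{Beyond the Seifert form}

In this section $f=f_{1,11}$ and $g=f_{3,9}$. The branches of $f$ have the
Puiseux characteristics $(4;6,17)$ and $(4;10,11)$, those of $g$ have $(4;6,15)$
and $(4;10,13)$. In both cases the two branches have distinct tangents and
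$\mu=85$.

\subsection*{Spherical twists}
Let $\Sigma$ be the Milnor fibre of $g$, graded by the form $dx\wedge dy/dg$,
and let $V_1,\dots,V_\mu$ be a distinguished basis of graded vanishing cycles.
Let $\cA$ be a pretriangulated dg model of their directed Fukaya category over
$\CC$. We use the following results of Seidel \cite[\S\S16--18]{S1}, \cite{S2}.
\begin{itemize}
\item $\cA$ has a full exceptional collection $E_1,\dots,E_\mu$ and an exact
functor $\partial$ to the derived Fukaya category of $\Sigma$ with
$\partial E_i=V_i$.
\item Hurwitz moves of vanishing cycles correspond to the mutations
\[
(E,E')\mapsto\big(\operatorname{Cone}(\Hom^*(E,E')\otimes E\to E'),\,E\big),
\]
and in each resulting collection $\Hom^*(E_i,E_j)=HF^*(V_i,V_j)$ for $i<j$.
\item With $\sS$ the Serre functor of $\cA$, there are long exact sequences
\begin{equation}\label{les}
\Hom^i(X,Y)\to HF^i(\partial X,\partial Y)\to\Hom^{i-1}(X,\sS Y)\to
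\Hom^{i+1}(X,Y).
\end{equation}
\end{itemize}

The trivial extension $\cE$ of $\cA$ has the same objects and the morphisms
$\hom(X,Y)\oplus\hom(Y,X)^\vee$. We give it a second grading, the
\emph{weight}, which is $0$ on the first summand and $1$ on the second. Let
$\cM$ be the derived category of weight graded dg $\cE$-modules whose value on
each object has finite-dimensional cohomology. We write $X\{i,w\}$ for the shift
in degree and weight, $\Hom^{i,w}(X,Y)=\Hom(X,Y\{i,w\})$, and $\Hom^\bullet$ for
the sum over all $(i,w)$. Subcategories are understood to be closed under all
shifts.

The representable modules $\iota X$ generate a triangulated subcategory
$\cP\subset\cM$. For $P\in\cP$ and $X\in\cM$ the space $\Hom^\bullet(P,X)$ is
finite-dimensional, and the self-duality of $\cE$ gives
\[
\Hom^{i,w}(P,X)\cong\Hom^{-i,1-w}(X,P)^\vee .
\]
The Euler form $\la X,Y\ra=\sum(-1)^iq^w\dim\Hom^{i,w}(X,Y)$ makes $K_0(\cP)$ a
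hermitian module with basis $[\iota E_i]$.

Call $P\in\cP$ \emph{spherical} if $\Hom^\bullet(P,P)$ has dimension two, so
that it lives in the bidegrees $(0,0)$ and $(0,1)$. The $\iota E_i$ are
spherical. As in \cite{ST}, the twist
\[
\sT_PX=\operatorname{Cone}(\Hom^\bullet(P,X)\otimes P\to X)
\]
is an autoequivalence of $\cM$ which preserves $\cP$. We only use its action on
isomorphism classes of objects. There we have $\sT_PP=P\{1,-1\}$ and
$\sT_P\sT_Q\sT_P^{-1}=\sT_{\sT_PQ}$. Put $\sigma(P,Q)=(\sT_PQ,P)$. By duality
\begin{equation}\label{flip}
\Hom^{i,w}(\sT_PQ,P)\cong\Hom^{1-i,-w}(P,Q)^\vee .
\end{equation}
Statements like the following are familiar, cf.\ \cite{ST,Ke}.

\begin{lemma}\label{twists}
A spherical object is determined by its twist up to shift. If $P,Q$ are
spherical with linearly independent classes, then:
\begin{enumerate}
\item $\sT_P,\sT_Q$ commute if and only if $\Hom^\bullet(P,Q)=0$. In that case
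$\sigma^2(P,Q)=(P,Q)$.
\item They satisfy the braid relation if and only if $\Hom^\bullet(P,Q)$ has
dimension one. If it lies in bidegree $(i,w)$, then
\[
\sigma^3(P,Q)=(P\{1-i,-w\},Q\{i,w\}),\qquad
\sigma^6(P,Q)=(P\{1,0\},Q\{1,0\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If the canonical map $Q\to\sT_PQ$ is zero, then $Q$ is a summand of a sum of
shifts of $P$, hence a shift of $P$. This happens if $\sT_P=\sT_Q$, because
$\Hom^{1,-1}(Q,Q)=0$.

If the twists commute, then $\sT_PQ$ is a shift of $Q$. By the independence of
the classes this shift has weight $0$ and the canonical map is not zero. So the
map is an isomorphism, and $\Hom^\bullet(P,Q)=0$. The rest of (1) is clear.

Let $h=\dim\Hom^\bullet(P,Q)$. If the braid relation holds, then $\sT_P\sT_QP$
is a shift of $Q$, and so $\Hom^\bullet(P,\sT_QP)$ has dimension $h$. This space
is the cone of the composition
$\Hom^\bullet(Q,P)\otimes\Hom^\bullet(P,Q)\to\Hom^\bullet(P,P)$, whose image
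does not contain the identity. Its dimension is therefore at least $h^2$, and it
is $2$ if $h=0$. Hence $h=1$.

Conversely let $h=1$. After a shift there is an exact triangle
$P\to Q\to C\to P\{1,0\}$ with $C=\sT_PQ$. By \eqref{flip} each of its maps
spans the corresponding $\Hom^\bullet$. So $\sigma$ takes $(P,Q)$ successively
to $(C,P)$, $(Q,C)$ and $(P\{1,0\},Q)$. This gives the braid relation, and the
formulas follow by shifting back.
\end{proof}

The functor $\iota$ turns mutations into the moves $\sigma$. At node points and
cusp points of $g$ the two vanishing cycles are disjoint or meet once. So
$x_i\mapsto\sT_{\iota E_i}$ defines an action of $\pi(g)$ on the isomorphism
classes of $\cM$.

\subsection*{An estimate for $g$}

\begin{lemma}\label{bound}
Let $\kappa=39/29$. For $X,Y\in\cM$ every $\Hom^{i,w}(X,Y)$ is
finite-dimensional, and there is a constant $K$ such that it vanishes unless
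$w\leq K$ and $i\geq-(1+\kappa)w-K$.
\end{lemma}

\begin{proof}
The letter $K$ stands for varying constants. Let $\psi$ be the product of the
graded Dehn twists in $V_1,\dots,V_\mu$. It is the geometric monodromy, graded
trivially near the boundary of $\Sigma$. We first show that for $k\geq0$
\begin{equation}\label{floer}
HF^i(V_a,\psi^kV_b)=0\qquad\text{if } i>K-\kappa k .
\end{equation}

On the minimal embedded resolution let $N$ and $\nu-1$ be the orders of $g$ and
of $dx\wedge dy$ along a divisor. There are four divisors of valency at least
three, with
\[
(N,\nu)=(20,5),\quad(58,19),\quad(28,7),\quad(62,17).
\]
The minimum of $2(1-\nu/N)$ over these is $\kappa$. In A'Campo's model \cite{AC}
the fibre $\Sigma$ consists of pieces covering these punctured divisors, of
annuli joining the pieces, and of discs and boundary collars. Let $\Sigma_0$ be
the union of the pieces and the joining annuli. Every closed curve is isotopic
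into $\Sigma_0$. For a common multiple $e$ of the multiplicities, $\psi^e$ is the
identity on the pieces and a linear shear on the annuli.

Near a general point of a divisor we have $g=z^N$, and $dx\wedge dy/dg$ is
$z^{\nu-N}$ times a nowhere vanishing form. So on the corresponding piece
$\psi^{e}$ acts as the shift $[2e(1-\nu/N)]$, that is, it lowers the grading of
each tangent line by this number. The sign is that of the weighted homogeneous
case \cite{S3}, for instance $\psi^6=[2]$ for the cusp. On an annulus the change
in the grading of the circle direction is, up to a bounded error, an affine
function of the angle of rotation. So it lies between its two boundary values up
to that error, and for any other direction it differs from this by less than
one. Hence $\psi^{em}$ lowers the grading of every tangent line over $\Sigma_0$
by at least $\kappa em-K$, uniformly in $m\geq0$.

Apply this to the curves $\psi^rV_b$ with $0\leq r<e$, moved into $\Sigma_0$.
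The degree of an intersection point is the difference of the gradings up to an
error of one, and the Floer cohomology of non-isotopic curves is invariant under
smooth isotopy \cite{SRS}. This proves \eqref{floer} unless $\psi^kV_b$ is a
shift of $V_a$. In that case the shift is estimated by \eqref{floer} for a cycle
$V_{a'}$ with $V_{a'}\cdot V_a\neq0$, which exists because the Dynkin diagram is
connected.

Mutating the last object of a full exceptional collection to the front applies
$\sS$ to it \cite{Bo}. The same moves apply $\psi$ to the last vanishing cycle,
because a graded curve is fixed by its own Dehn twist. By iteration
$\partial\sS^kE_b=\psi^kV_b$. Let $m_k$ be the top degree of
$\Hom^*(E_a,\sS^kE_b)$. From \eqref{les} and \eqref{floer} we get
$m_{k+1}\leq\max(m_k-2,K-\kappa k)$. As $\kappa\leq2$, it follows that
$m_k\leq K-\kappa k$.

Finally, for $E\in\cA$ let $\bar E$ be the weight zero quotient of $\iota E$.
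The weight filtration shows that the $\bar E_a$ generate $\cM$, so it suffices
to treat $X=\bar E_b$ and $Y=\bar E_a$. The exact triangles
\[
\overline{\sS E}\{0,-1\}\to\iota E\to\bar E
\]
splice to a resolution of $\bar E_b$ by the modules $\iota\sS^kE_b\{k,-k\}$ with
$k\geq0$. So there are no morphisms of positive weight, and
\[
\Hom^{i,-k}(\bar E_b,\bar E_a)\cong\Hom^{i-k}(\sS^kE_b,E_a)
\cong\Hom^{k-i}(E_a,\sS^{k+1}E_b)^\vee .
\]
This vanishes unless $k-i\leq K-\kappa k$.
\end{proof}

\subsection*{A deformation of $f$}

\begin{lemma}\label{split}
There is a deformation $f_\tau$ of $f$ which for small $\tau\neq0$ has Milnor
number $\mu-1$ and value $0$ at the origin, and one further Morse point. At this
point the critical value has order $31$ in $\tau$, and the Hessian determinant
has order $41$.
\end{lemma}

\begin{proof}
Add $\tau x^{11}$ to the first factor of $f$. This branch has Milnor number $26$.
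It becomes a union of two ordinary cusps with intersection number $11$, which
has Milnor number $25$. The intersection number with the second factor remains
$16$. So exactly one Morse point splits off. Substitute $x=\tau^2\zeta^2$ and
$y^2-x^3=\tau^{23/2}\eta$, with $y$ close to $\tau^3\zeta^3$. For $\tau\to0$ we
get
\[
\tau^{-31}f_\tau\longrightarrow\zeta^8(\eta^2-4\zeta^{23}+\zeta^{22}),
\]
locally uniformly on $\zeta\neq0$. The limit has a Morse point with non-zero
value at $(\zeta,\eta)=(15/62,0)$. The Jacobian of the substitution has order
$21/2$, so the Hessian with respect to $x,y$ has order $62-21=41$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finer}]
Suppose there is a meridional surjection, and let $\pi(f)$ act through it on the
isomorphism classes of $\cM$. Each meridian acts as the twist in a spherical
object, which is unique up to shift. This is a label system for $f$ with
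$A=\ZZ^2$.

The triangulated subcategory generated by the labels of a geometric basis is
invariant under their twists and inverse twists, hence under $\pi(g)$. So it
contains every $\iota E_j$ and equals $\cP$. As $\mu(f)=\mu(g)$, the classes of
the labels form a basis of $K_0(\cP)$. Thus Lemma \ref{twists} applies to the
short arcs, and Lemma \ref{hessian} holds with $\epsilon=\{1,0\}$.

\emph{Step 1: the weights.} Since $\epsilon$ has weight $0$, the bundle
$\Lambda/(\ZZ\times0)$ has a flat section. From now on we only use labellings
which belong to it. Call an arc good if for its pair of labels $(P,Q)$ the space
$\Hom^\bullet(P,Q)$ is concentrated in weight $0$. By \eqref{flip} this is well
defined, and it is invariant under isotopy. At a node point the space vanishes.
At a cusp point it lies in a single weight $w$. Transport around that point
changes the weights of the labellings by $\mp w$, by Lemma \ref{twists}, so
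$w=0$. Condition (3) of Proposition \ref{hartogs} follows from \eqref{four} and
the exact triangle
\[
\Hom^\bullet(P_2,P_3)\otimes\Hom^\bullet(P_1,P_2)\to\Hom^\bullet(P_1,P_3)\to
\Hom^\bullet(P_1,\sT_{P_2}P_3).
\]
So for the labels $P_1,\dots,P_\mu$ of a parallel basis, $\Hom^\bullet(P_i,P_j)$
has weight $0$ if $i<j$. By duality it has weight $1$ if $i>j$. In particular
their Gram matrix is $U+qU^t$ with $U$ integral and unitriangular.

\emph{Step 2: simple modules.} As the $P_i$ generate $\cP$, we may identify $\cM$
with the category of modules with finite-dimensional cohomology over a minimal
$A_\infty$-model of their endomorphism algebra. By Step 1 the weight zero part
of this algebra is directed, and the rest has positive weight. Hence there are
objects $M_j$, unique up to isomorphism, such that $\Hom^\bullet(P_i,M_j)$ is
$\CC$ in bidegree $(0,0)$ for $i=j$ and zero otherwise. Every object of $\cM$ is
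an iterated extension of shifts of the $M_j$.

The space $W=\bigoplus_j\Hom^\bullet(M_1,M_j)$ has infinite dimension. Otherwise
the $\la M_1,M_j\ra$ would form a row vector $h\in R^\mu$, and computing
$\la M_1,P_k\ra$ from a composition series of $P_k$ would give
$h(U+qU^t)=(q,0,\dots,0)$. But for $h\neq0$ the left hand side involves at least
two different powers of $q$.

\emph{Step 3: periodicity.} Let $\tau$ run around a small circle in Lemma
\ref{split}, and perturb the resulting loop slightly into $T-\cB$. Along it one
critical value travels $31$ times around a small cluster formed by all the
others. Choose the parallel basis so that $x_1$ belongs to this value. For a
suitable orientation the loop transports each $x_i$ to $c^{31}x_i'c^{-31}$. Here
$x_1'=x_1$, and $(x_2',\dots,x_\mu')$ arises from $(x_2,\dots,x_\mu)$ by Hurwitz
moves.

Transport does not change the image in $\pi(f)$. So $c^{31}$ takes the label of
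$x_i'$ to a shift of $P_i$, and therefore it preserves the subcategory generated
by $P_2,\dots,P_\mu$. The label of $c^{31}x_1c^{-31}$ is $c^{31}x_1^{-31}P_1$.
By Lemmas \ref{hessian} and \ref{split} it equals $P_1\{\pm41,0\}$. Hence
\[
c^{31}P_1=P_1\{d\},\qquad d=(31\pm41,\,-31),
\]
and the uniqueness in Step 2 gives $c^{31}M_1=M_1\{d\}$.

A twist or its inverse changes an object by a cone with an object of $\cP$. So
it changes $\Hom^\bullet(-,M_j)$ in finitely many bidegrees only. Thus $W$ is
periodic with period $d$ outside a finite set of bidegrees. By Step 2 and Lemma
\ref{bound} its support is infinite, and so it contains an infinite arithmetic
progression with difference $d$ or $-d$. The weights are bounded above, so the
difference is $d$. The second inequality of Lemma \ref{bound} now gives
$31\pm41\geq31(1+\kappa)$. This is false for either sign, since $41/31<39/29$.
\end{proof}

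\section{Complete intersections}

We use Mori's degeneration of a quartic to a double quadric \cite{Mo}.

\begin{proof}[Proof of Theorem \ref{icis}]
Let $Q$ be a non-degenerate quadratic form and $G$ a general quartic form on
$\CC^n$, where $n\geq2$. Consider in $\CC^{n+1}$ the family
\[
Q(x)-a=sw,\qquad w^2=G(x)+b^2,
\]
and let $X_s$ be the germ of the fibre over $a=b=0$. For small $s$ it is an
isolated complete intersection singularity with weights $(1,\dots,1,2)$ and
degrees $(2,4)$. So its Milnor number does not depend on $s$ \cite{GH}.

For $s=a=0$ and $b\neq0$ the only singularities of the fibre are two nodes at
$(0,\pm b)$. Near the corresponding point the discriminant of $X_0$ is a normal
crossing, and it pulls back to the two lines $a=\pm sb$. Fix a small $s\neq0$,
and let $t_\pm$ be the meridians in the $a$-line along the segments from $0$ to
$\pm sb$. They commute in $\pi(X_0)$. By scaling $(a,b)$ they can be moved
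arbitrarily close to $X_s$, so they define elements of $\pi(X_s)$. We show that
they do not commute there.

Elimination of $w$ turns the family into $(Q-a)^2-s^2G=s^2b^2$. This is a
deformation of the hypersurface singularity $h=Q^2-s^2G$, and $\pi(X_s)=\pi(h)$.
By scaling, $t_+$ is homotopic to the meridian which, for fixed $a$, approaches
the critical value $a^2$ along a ray. So it is the last element $x_\mu$ of a
geometric basis. Multiplication of $(a,b)$ by $e^{i\theta}$, with
$0\leq\theta\leq\pi$, moves $t_+$ to $t_-$ while the base point runs through $c$.
Hence $t_-=c^{\pm1}x_\mu c^{\mp1}$, and it suffices to show that $x_\mu$ and
$cx_\mu c^{-1}$ do not commute.

On $H_h$ they act as the reflections in $e_\mu$ and in
\[
e'=r_{e_1}\cdots r_{e_{\mu-1}}e_\mu=e_\mu+\sum_{i<\mu}n_ie_i,\qquad n_i\in\ZZ.
\]
The Dynkin diagram is connected \cite{Ga}, so some $n_i$ is non-zero and the two
vectors are independent. Their product $\la e_\mu,e'\ra$ has constant term $1$.
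By Section \ref{review} the reflections do not commute.
\end{proof}

\end{document}
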